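# Random spanning forests, falling loops and repulsion of roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avena and Gaudillière coupled the random rooted spanning forests of a Markov process over all killing rates. They asked for the law of the resulting forest process and of its rooted partitions. We determine both, without assuming reversibility and also on infinite graphs. As the killing rate increases, the loops of a Poisson loop soup fall on the graph one at a time, and each replaces what it covers by its own last-exit tree. It follows that the roots alone form a Markov process, whose space-time correlations we compute. We also prove that the roots are negatively associated for every Markov process. Finally we obtain the scaling limit of the rooted partition process on the complete graph.

## 1. A covering problem and a forest process

### 1.1 Loops falling on a chessboard

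Drop closed lattice paths on a chessboard, one after another. Each path has a pin at its starting square. When it lands, it knocks out every pin on the squares that it covers, and plants its own. Can the paths be dropped independently, without ever looking at the board, so that at each moment the pins are the "well distributed points" of Avena and Gaudillière [AG]?

Those points are the roots of a random spanning forest, so one can ask for more.

- Can the whole forest be read from the fallen paths?
- Can this be done on any weighted oriented graph?
- In [AG] the forests for different parameters are coupled into a coalescence and fragmentation process, each jump of which requires a new run of Wilson's algorithm. Is that process related to the falling paths?

All the answers are positive. In fact the two processes are time reversals of one another.

### 1.2 Forests, stacks and loops

Let $X$ be an irreducible Markov process on a finite or countable set $\mathcal X$, with jump rates $w(x,y)$ and generator $L$. We assume that the total jump rates are bounded by some $a>0$, and we put $w(x,x)=a-\sum_{y\ne x}w(x,y)$.

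A *forest* on $V\subset\mathcal X$ is a map $\phi:V\to\mathcal X\cup\{\Delta\}$ that uses only arrows of positive rate and has no cycle. A fixed point counts as a cycle. Its *roots* form the set $\rho(\phi)=\phi^{-1}(\Delta)$. For finite $V$ and killing rates $Q=(q(x))_{x\in V}$ in $[0,\infty)$, write $w(x,\Delta)=q(x)$ and
$$
w_Q(\phi)=\prod_{x\in V}w(x,\phi(x)),\qquad Z_Q^V=\sum_\phi w_Q(\phi),\qquad \nu_Q^V=w_Q/Z_Q^V .
$$
We always require $Z^V_Q>0$, which means that the process is almost surely killed or leaves $V$.

**Definition 1.1 (Coupled forests, [AG, §6.1]).** Under each site $x$ place an infinite stack of independent cards. A card carries an arrow, equal to $y$ with probability $w(x,y)/a$, and an independent threshold $\theta$ with $\mathbb P(\theta\le q)=q/(a+q)$. At parameter $q$ the card reads $\Delta$ if $\theta\le q$, and otherwise it reads its arrow. As long as the top cards show a cycle inside $V$, *pop* that cycle by removing its cards. The forest finally shown is $\Phi_q^V$, and its law is $\nu_q^V$.

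We write $\Phi_q$ when $V=\mathcal X$. For infinite $\mathcal X$ this is a limit, constructed in Section 3.3. The time variable of [AG] is $t=1/q$.

A *loop* is a sequence $\ell=(x_0,\dots,x_k)$ with $k\ge0$, $x_k=x_0$ and all $w(x_i,x_{i+1})>0$. It has *base* $x_0$, *range* $V(\ell)=\{x_0,\dots,x_k\}$ and weight
$$
\lambda_Q(\ell)=\frac{\prod_{i=0}^{k-1}w(x_i,x_{i+1})}{\prod_{i=0}^{k}(a+q(x_i))}.
$$
It is *trivial* if $k=0$.

**Definition 1.2 (Overwriting).** For a loop $\ell$ and a forest $\phi$, set
$$
(\ell\star\phi)(x)=\begin{cases}\Delta&\text{if }x=x_0,\\ x_{i+1}&\text{if }x\in V(\ell)\setminus\{x_0\}\text{ and }i=\max\{j:x_j=x\},\\ \phi(x)&\text{if }x\notin V(\ell).\end{cases}
$$

This is again a forest, because inside $V(\ell)$ the time of last visit increases along the arrows until the base is reached.

**Definition 1.3 (Marked soup).** We denote by $\Pi$ a Poisson process of pairs $(q,\ell)$, $q>0$, with intensity $\lambda_q(\ell)\,dq$. We call $q$ the *mark* of $\ell$.

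**Remarks.** For $k\ge1$,
$$
\int_p^\infty\lambda_q(\ell)\,dq=\frac1k\prod_{i<k}\frac{w(x_i,x_{i+1})}{a+p}.
$$
So the non-trivial loops with marks above $p$ form the usual loop soup of intensity one for the walk killed at rate $p$. The relation between that soup and the cycles erased by Wilson's algorithm is classical [LJ1].

The closest earlier work is Chapters 3 and 4 of Koperberg's thesis [K], which report joint work with Avena and Gaudillière. They study the occupation field and the dynamic loop ensemble along the coupling above. We claim no priority for the Poisson nature of the erased loops, although our proof recovers it. What we believe to be new is the reconstruction of the forests from the loops, and its consequences. We have not been able to compare with the full text of those chapters.

Last-exit trees come from the Aldous–Broder algorithm [A, B]. Our combinatorial step is the bijection of the BEST theorem with the stacks read backwards. Closely related arguments appear in [HLT, FM]. The picture of falling shapes is that of Matheron's dead leaves model.

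### 1.3 Results and structure of the paper

#### 1.3.1 Main results

**The law of the forest process.** Theorem 3.3 says that, jointly for all $q$ and $x$, the arrow $\Phi_q(x)$ is the one prescribed by the last loop of $\Pi$ with mark at most $q$ that visits $x$. This answers both parts of the third open question of [AG, §6.1].

**Markovian roots.** The root set is a Markov process by itself. Theorem 4.1 gives its transition probabilities and all its space-time correlations in terms of minors of the Green's function.

**Negative association.** Theorem 4.3 shows that increasing functions of the roots in disjoint regions are negatively correlated. For reversible processes this follows from Lyons's theorem on Hermitian kernels [L]. That theorem does not cover our kernels. Nor does the theory of stable polynomials [BBL], since $\det(q-L)$ can have non-real zeros.

**A scaling limit.** Theorem 5.1 identifies the limit of the rooted partition process on the complete graph with $n$ sites, for $q$ of order $\sqrt n$.

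We do not settle the two algorithmic questions of [AG, §6.1]. We also do not settle the negative correlation conjecture for *unrooted* forests mentioned in that paper; see [P] for recent progress.

#### 1.3.2 Organization of the paper

Section 2 collects known facts. Section 3 proves the loop representation, starting from one exact computation (Lemma 3.1). Section 4 treats the roots. Section 5 treats the complete graph and lists some questions.

#### 1.3.3 Main notation

An index $q$ in place of $Q$ means constant killing. We write $\det_A M$ for a principal minor, with $\det_\emptyset M=1$. The Green's functions are $G^V_Q=([Q-L]_V)^{-1}$ and $G_q=(q-L)^{-1}$, and we set
$$
d_A(q)={\det}_AG_q .
$$
The letter $\Xi$ denotes the root set of the forest carrying the same indices. The symbol $\preceq$ denotes stochastic domination for inclusion.

## 2. Background material

### 2.1 Cycle popping

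Let $V$ be finite. Call cards *fresh* if they are independent and a card at $x$ reads $z\in\mathcal X\cup\{\Delta\}$ with probability
$$
c(x,z)=\frac{w(x,z)}{a+q(x)} .
$$
We use the following facts, from [W, PW] and [AG, §§2–3]. None of them requires irreducibility.

**(W1)** If some sequence of pops ends with no cycle showing, then every sequence of pops can be extended to one that removes exactly the same cards.

**(W2)** With fresh cards, popping ends almost surely and shows a forest of law $\nu^V_Q$. The mean number of cards read at $x$ is $(a+q(x))G^V_Q(x,x)$.

**(W3)** Under $\nu^V_Q$, the path from $x$ ends at the root $y$ with probability $G^V_Q(x,y)q(y)$. With the remaining probability it leaves $V$. Given this path, whose set of sites in $V$ we call $\gamma$, the rest of the forest has law $\nu_Q^{V\setminus\gamma}$.

**(W4)** One has $Z^V_Q=\det_V(Q-L)$ and $\mathbb P(A\subset\Xi^V_Q)=\det_AG^V_Q\,\prod_{x\in A}q(x)$.

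### 2.2 Masses of sets of loops

The Neumann series shows that the loops in $V$ based at $y$ have total weight $G^V_Q(y,y)$. For constant killing, the total weight of the loops in $V$ is therefore
$$
\operatorname{tr}G^V_q=\partial_q\log Z^V_q. \tag{2.1}
$$
Jacobi's identity gives $\det_SG^V_q=Z_q^{V\setminus S}/Z_q^V$. Subtract (2.1) for $V\setminus S$ from (2.1) for $V$, integrate, and let $V\uparrow\mathcal X$. For finite $S$ and $0<p<q$ we obtain
$$
\int_p^q\lambda_r\{\ell:V(\ell)\cap S\neq\emptyset\}\,dr=\log\frac{d_S(p)}{d_S(q)} . \tag{2.2}
$$
Similarly, for $y\in S$,
$$
\lambda_q\{\ell\text{ based at }y\text{ and avoiding }S\setminus\{y\}\}=\frac{d_S(q)}{d_{S\setminus\{y\}}(q)} . \tag{2.3}
$$

## 3. The forest process

### 3.1 Restarting a root

Let $V$ be finite, and let $y$ be a root of a forest $\phi$ on $V$. Put
$$
w_Q^y(\phi)=\prod_{x\neq y}w(x,\phi(x)),
$$
and assume that this is positive. To *restart $\phi$ at $y$*, put the card $\phi(x)$ on top of the stack of each $x\ne y$, let all other cards be fresh, and pop cycles. By (W2) this ends almost surely.

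For a loop $\ell$, let $s(\ell)_x$ be the word listing the successors of $x$ along $\ell$ in *reverse* chronological order.

**Lemma 3.1 (Restart formula).** *The words of cards removed by the restart equal $s(\ell)$ for a unique loop $\ell$ in $V$ based at $y$. The probability of obtaining the loop $\ell$ and the final forest $\phi'$ is*
$$
\frac{\lambda_Q(\ell)\,w_Q(\phi')}{w^y_Q(\phi)}\;\mathbf 1_{\{\ell\star\phi'=\phi\}} . \tag{3.1}
$$

*Proof.* Call a family $s=(s_x)_{x\in V}$ of words with letters in $V$ *balanced* if each site $x$ occurs, in all the words together, exactly $|s_x|$ times.

Let $s_x$ list the cards removed at $x$, in their order of removal. These cards make up cycles, so $s$ is balanced. If all its words are empty, then $s=s(\ell)$ for the trivial loop at $y$, and $\ell\star\phi'=\phi$.

Otherwise let $A=\{x:s_x\neq\emptyset\}$. By balance, every letter belongs to $A$. For $x\in A\setminus\{y\}$ the first letter of $s_x$ is $\phi(x)$. Since $\phi$ has no cycle, its iterates lead from every site of $A$ to $y$. In particular $y\in A$.

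Now walk from $y$, using at each site the last letter not yet used, until no letter is available. By balance the walk stops at $y$. It is thus a loop $\ell$, it exhausts $s_y$, and the unused letters form a balanced family.

Suppose that some word $s_x$ has an unused letter. Then $x\neq y$, and the first letter $\phi(x)$ of $s_x$ is unused. By balance, the word $s_{\phi(x)}$ also has an unused letter. Iterating, we reach $y$, which is a contradiction.

So $s=s(\ell)$. The loop is unique, because this procedure recovers any loop based at $y$ from its words. Its last exits from $A\setminus\{y\}$ are given by $\phi$, and $\phi'=\phi$ outside $A$. Hence $\ell\star\phi'=\phi$.

Conversely, fix $\ell$ based at $y$ and $\phi'$ with $\ell\star\phi'=\phi$. We claim that the outcome is $(\ell,\phi')$ exactly when, for every $x$, the stack at $x$ begins with $s(\ell)_x$ followed by $\phi'(x)$.

This condition is clearly necessary. For sufficiency, note that the first letters of a non-empty balanced family contain a cycle, and that popping this cycle leaves a balanced family. So all of $s(\ell)$ can be popped. The forest $\phi'$ then appears, and (W1) proves the claim.

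For $x\ne y$ the first card required at $x$ is $\phi(x)$, which is already in place. The probability is therefore
$$
\frac{\prod_{i<k}c(x_i,x_{i+1})\ \prod_{x\in V}c(x,\phi'(x))}{\prod_{x\neq y}c(x,\phi(x))}
=(a+q(y))\lambda_Q(\ell)\cdot\frac{w_Q(\phi')}{(a+q(y))\,w^y_Q(\phi)} . \qquad\square
$$

### 3.2 Finite sets

We first recall how $\Phi_q^V$ evolves when $q$ decreases ([AG, §6.1], [BC+, §3.4]). A cycle that can be popped at $q$ can still be popped at any smaller parameter.

Given what has been read so far, the top card at a root is conditioned only on $\theta\le q$, and all cards below the top are fresh. The top card at a root therefore turns into an arrow at rate
$$
\partial_q\log\frac q{a+q}=\frac1q\cdot\frac a{a+q},
$$
after which popping resumes.

Add independently, at rate $1/(a+q)$ for each root, *void* restarts, in which the fresh top card reads $\Delta$. They do not change the forest, and their loop is trivial. The dynamics then has a simple form: **each root is restarted at rate $1/q$, with fresh cards of parameter $q$.** In particular its law does not depend on the choice of $a$.

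**Proposition 3.2 (Time reversal).** *Let $V$ be finite and $p>0$. Record each restart at a parameter $q>p$ together with its loop. These pairs form a Poisson process of intensity $\lambda_q(\ell)\,dq$ on the loops in $V$, independent of $\Phi^V_p$. If $\ell_1,\dots,\ell_r$ are the loops with marks in $(p,q]$, in increasing order of marks, then*
$$
\Phi^V_q=\ell_r\star(\cdots\star(\ell_1\star\Phi^V_p)). \tag{3.2}
$$

*Proof.* Equation (3.2) follows from Lemma 3.1.

Let $p=q_0<q_1<\dots<q_r<q_{r+1}=q$. Fix a forest $\phi_0$ and loops $\ell_1,\dots,\ell_r$, and set $\phi_i=\ell_i\star\phi_{i-1}$. We compute the density of the history that starts from $\phi_r$ at $q$, has restarts at $q_r,\dots,q_1$ with these loops, and ends in $\phi_0$.

The initial state has probability $w_{q_{r+1}}(\phi_r)/Z^V_q$. The probability of no restart between $q_{i+1}$ and $q_i$ is
$$
\Big(\frac{q_i}{q_{i+1}}\Big)^{|\rho(\phi_i)|}=\frac{w_{q_i}(\phi_i)}{w_{q_{i+1}}(\phi_i)} .
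$$
Since $q\,w_q^y(\phi)=w_q(\phi)$, formula (3.1) shows that the prescribed restart at $q_i$ has rate
$$
\lambda_{q_i}(\ell_i)\,\frac{w_{q_i}(\phi_{i-1})}{w_{q_i}(\phi_i)} .
$$
The product of all these factors telescopes to
$$
\frac{w_p(\phi_0)}{Z^V_q}\prod_{i=1}^r\lambda_{q_i}(\ell_i)
=\nu^V_p(\phi_0)\cdot\frac{Z^V_p}{Z^V_q}\prod_{i=1}^r\lambda_{q_i}(\ell_i).
$$
By (2.1), the factor following $\nu^V_p(\phi_0)$ is the density of the announced Poisson process on $(p,q]$. No constraint links the loops to $\phi_0$, so they are independent of it. $\square$

### 3.3 The general representation

Let $\mathcal X$ be infinite. By (W1), the set of cards removed in building $\Phi^V_q$ grows when $V$ grows and when $q$ decreases. By (W2), the mean number removed at $x$ is at most $(a+q)G_q(x,x)$. Hence $\Phi^V_q(x)$ is almost surely eventually constant as $V\uparrow\mathcal X$. This defines $\Phi_q$.

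If $X$ is transient, the same argument applies at $q=0$. It defines the wired spanning forest $\Phi_0$, which has no root. The value $\Phi_0(x)$ is determined by finitely many cards, so $\Phi_p(x)=\Phi_0(x)$ for all small enough $p$.

**Theorem 3.3 (Falling loops).** *For $q>0$ and $x\in\mathcal X$, consider the loops of $\Pi$ that visit $x$ and have mark at most $q$, and take the one with the largest mark.*

- *If $x$ is its base, set $\Psi_q(x)=\Delta$.*
- *Otherwise let $\Psi_q(x)$ be the site that follows its last visit to $x$.*

*If $X$ is recurrent, in particular if $\mathcal X$ is finite, such a loop exists almost surely for all $q$ and $x$. If $X$ is transient and there is no such loop, set $\Psi_q(x)=\Phi_0(x)$, with $\Phi_0$ independent of $\Pi$.*

*Then the processes $(\Psi_q)_{q>0}$ and $(\Phi_q)_{q>0}$ have the same law.*

*Proof.* By (2.2), the number of loops that visit $x$ and have mark in $(p,q]$ is Poisson with mean $\log(G_p(x,x)/G_q(x,x))$. This mean is finite for $p>0$, and it diverges as $p\downarrow0$ exactly when $X$ is recurrent. So $\Psi$ is well defined.

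Fix finitely many pairs $(q,x)$, and let $p>0$ be smaller than all these $q$. Only finitely many loops with marks in $(p,\max q]$ visit these sites, and each has finite range. We may thus let $V\uparrow\mathcal X$ in Proposition 3.2. The values $\Phi_q(x)$ therefore have the joint law obtained by overwriting an independent copy of $\Phi_p$ with the loops of $\Pi$ that have marks in $(p,q]$.

Now let $p\downarrow0$. In the recurrent case, the probability that $\Phi_p$ is still visible at one of our pairs tends to zero. In the transient case, with probability tending to one, $\Phi_p$ agrees with $\Phi_0$ at our sites and no loop with mark at most $p$ visits them. In both cases the limit is the law of the values $\Psi_q(x)$. $\square$

**Remark.** The theorem also gives the rooted partition process. When $\ell$ falls, all the sites whose path to the root meets $V(\ell)$ leave their blocks. They form a single new block, rooted at the base of $\ell$. Every other site keeps its root.

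**Corollary 3.4 (Small killing rates).**

1. *For finite $S$, the probability that $\Phi_r$ is constant on $S$ for $r\in[p,q]$ is at least $d_S(q)/d_S(p)$. In the transient case one may take $p=0$.*
2. *The site $x$ is a root for arbitrarily small $q$ with probability one if $\int_1^\infty P_x(X(t)=x)\,dt/t=\infty$, and with probability zero otherwise.*

*Proof.* By (2.2), the ratio in the first claim is the probability that no loop with mark in $(p,q]$ meets $S$.

For the second claim, $x$ is a root for arbitrarily small $q$ exactly when infinitely many loops based at $x$ have marks in $(0,1]$. Their number is Poisson with mean
$$
\int_0^1G_q(x,x)\,dq=\int_0^\infty P_x(X(t)=x)\,\frac{1-e^{-t}}t\,dt . \qquad\square
$$

## 4. The root process

### 4.1 Markov property and correlations

**Theorem 4.1 (Markovian roots).** *The process $\Xi_q=\rho(\Phi_q)$ is Markov in either direction of time. For finite $B$ and $0<p<q$,*
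$$
\mathbb P\big(B\subset\Xi_q\,\big|\,\Phi_r,\ r\le p\big)=d_B(q)\sum_{S\subset B\cap\Xi_p}\frac{(q-p)^{|B\setminus S|}}{d_S(p)} . \tag{4.1}
$$
*For $0<q_1<\dots<q_k$ and finite sets $A_1,\dots,A_k$,*
$$
\mathbb P(A_i\subset\Xi_{q_i}\text{ for all }i)=\sum q_1^{|B_1|}d_{B_1}(q_1)\prod_{i=1}^{k-1}(q_{i+1}-q_i)^{|B_{i+1}\setminus S_i|}\,\frac{d_{B_{i+1}}(q_{i+1})}{d_{S_i}(q_i)} . \tag{4.2}
$$
*The sum is over the successive choices of $S_{k-1},\dots,S_1$, where $B_k=A_k$, $S_i\subset B_{i+1}$ and $B_i=A_i\cup S_i$.*

*Proof.* A loop $\ell$ with base $y$ changes the root set $R$ into $(R\setminus V(\ell))\cup\{y\}$. This involves nothing else about the forest. The Markov property follows, and it is preserved by time reversal.

Let $u_B(q)$ be the left side of (4.1). A loop that avoids $B$ does not affect the event $\{B\subset R\}$. After a loop that meets $B$, this event holds exactly when the loop is based at some $y\in B$, it avoids $B\setminus\{y\}$, and $B\setminus\{y\}$ consisted of roots. By (2.2) and (2.3),
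$$
u_B'=\frac{d_B'}{d_B}\,u_B+\sum_{y\in B}\frac{d_B}{d_{B\setminus\{y\}}}\,u_{B\setminus\{y\}} .
$$
Thus $v_B=u_B/d_B$ satisfies $v_B'=\sum_{y\in B}v_{B\setminus\{y\}}$. The solution of this triangular system is
$$
v_B(q)=\sum_{S\subset B}(q-p)^{|B\setminus S|}\,v_S(p).
$$
Since $v_S(p)=\mathbf 1_{\{S\subset\Xi_p\}}/d_S(p)$, this is (4.1). Iterating (4.1), and using (W4) at $q_1$, gives (4.2). $\square$

**Remark.** For two parameters, (4.2) agrees with the formula of [AG, §6.1]. For three or more, that formula needs a correction. Take $x\neq y$, $p<q$ and $u=p/q$, and put $\kappa_A=\mathbb P(A\subset\Xi_p)$. Then (4.2) gives
$$
\mathbb P(x\in\Xi_p\mid y\in\Xi_p,\ x\in\Xi_q)=\alpha+(1-\alpha)\frac{\kappa_{xy}}{\kappa_y},
\qquad \alpha=\frac{u\kappa_{xy}}{u\kappa_{xy}+(1-u)\kappa_x\kappa_y}<u .
$$
When its last two times merge, the formula of [AG] has $u$ in place of $\alpha$. The difference arises because a root at $y$ makes it less likely that $x$ has stayed frozen.

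### 4.2 Negative association

In this subsection $V$ is finite, $Q$ is arbitrary, and irreducibility is not used. We write $\Xi^U$ for the root set under $\nu_Q^U$.

**Proposition 4.2 (Adding a root).** *Let $\Phi$ have law $\nu^V_Q$. Let $\ell$ be an independent loop in $V$ based at $y$, with law $\lambda_Q(\cdot)/G^V_Q(y,y)$. Then the restriction of $\ell\star\Phi$ to $V\setminus\{y\}$ has law $\nu_Q^{V\setminus\{y\}}$. Consequently*
$$
\Xi^U\preceq\Xi^V\cap U\qquad\text{for all }U\subset V. \tag{4.3}
$$

*Proof.* The probabilities (3.1) sum to one. So for every forest $\phi$ with $\phi(y)=\Delta$,
$$
\sum_{\ell,\phi'}\lambda_Q(\ell)\,w_Q(\phi')\,\mathbf 1_{\{\ell\star\phi'=\phi\}}=w^y_Q(\phi).
$$
This also holds when $w^y_Q(\phi)=0$. In that case $\phi$ has a root $x\ne y$ with $q(x)=0$, and $x$ is a root of each $\phi'$ in the sum.

The right side is the weight of $\phi$ as a forest on $V\setminus\{y\}$, which proves the first claim. It shows that $\Xi^{V\setminus\{y\}}$ has the law of $\Xi^V\setminus V(\ell)$. Removing the sites of $V\setminus U$ one at a time gives (4.3). $\square$

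**Theorem 4.3 (Negative association).** *Let $f$ and $g$ be increasing functions of $\Xi=\Xi^V$ that depend on disjoint sets of sites. Then*
$$
\mathbb E[fg]\le\mathbb E[f]\,\mathbb E[g].
$$
*The same holds after conditioning on the status, root or not, of any set of sites.*

*Proof.* We follow the induction of Feder and Mihail [FeM]. In their setting a site of non-negative influence exists because the number of points is fixed. Here we find one by means of (4.3).

Given $y\in\Xi$, the root set has the law of $\{y\}\cup\Xi^{V\setminus\{y\}}$. Conditioning on $y\notin\Xi$ amounts to setting $q(y)=0$. So the second claim follows from the first, and we may argue by induction on the number of sites of $V$ with $q(y)>0$.

Let $f$ depend on the sites of $A$. After fixing the deterministic coordinates, we may assume that $0<\mathbb P(y\in\Xi)<1$ for all $y\in A$. If $A$ is empty there is nothing to prove.

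For $q(y)>0$ put $\delta_yf=\mathbb E[f\mid y\in\Xi]-\mathbb E[f]$, and define $\delta_yg$ likewise. By (4.3),
$$
\delta_yf\le0\quad\text{for }y\notin A,\qquad\qquad \delta_yg\le0\quad\text{for }y\in A. \tag{4.4}
$$

Choose $x\in A$ and reveal the path $\gamma$ from $x$. We apply (W3) and (4.3).

- If the path ends at a root $y$, the root set is distributed as $\{y\}\cup\Xi^{V\setminus\gamma}\preceq\{y\}\cup\Xi^{V\setminus\{y\}}$. The conditional mean of $f$ is then at most $\mathbb E[f]+\delta_yf$.
- If the path leaves $V$, the root set is distributed as $\Xi^{V\setminus\gamma}\preceq\Xi^V$. The conditional mean of $f$ is then at most $\mathbb E[f]$.

Averaging over the path gives
$$
\sum_{y:\,q(y)>0}G^V_Q(x,y)\,q(y)\,\delta_yf\ \ge\ 0 .
$$
The coefficients are non-negative, and the one at $y=x$ is positive. By (4.4), some $y\in A$ must have $\delta_yf\ge0$.

For this $y$, let $\eta=\mathbf 1_{\{y\in\Xi\}}$ and $\pi=\mathbb E[\eta]$. Then
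$$
\operatorname{Cov}(f,g)=\mathbb E\big[\operatorname{Cov}(f,g\mid\eta)\big]+\frac{\pi}{1-\pi}\,\delta_yf\,\delta_yg .
$$
The first term is non-positive by induction, and the second by (4.4). $\square$

Letting $V\uparrow\mathcal X$ extends the inequality to local functions of $\Xi_q$ on infinite graphs. The theorem also has a form that does not mention forests. Recall that a non-singular *M-matrix* has non-positive off-diagonal entries and an entrywise non-negative inverse.

**Corollary 4.4.** *For any non-singular M-matrix $M$, symmetric or not, the law $\mathbb P(R)\propto\det_R(M^{-1})$ is negatively associated.*

*Proof.* Let $D$ be the diagonal matrix of the positive vector $M^{-1}\mathbf 1$. The matrix $D^{-1}MD$ has the same principal minors as $M$, and its row sums are positive. It therefore equals $[-L]_V$ for a process with one absorbing state outside $V$. With $q\equiv1$, (W4) and Jacobi's identity give $\mathbb P(\Xi=R)\propto\det_{V\setminus R}M\propto\det_R(M^{-1})$. $\square$

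## 5. Rooted partitions of the complete graph

Take $\mathcal X=\{1,\dots,n\}$, $w\equiv1$ and $a=n$. Let $r_n(j,s)$ be the root of the tree of $\Phi_{s\sqrt n}$ that contains $j$.

The limit is built from intervals. Fix $k\ge1$ and $s_0>0$. Start with $k$ half-lines $[0,\infty)$, born at time $s_0$, and add the following objects.

- **Sticks.** An interval $[0,T]$ is born at time $s$ for each point $(s,T)$ of a Poisson process of intensity $e^{-sT}ds\,dT$ on $(s_0,\infty)\times(0,\infty)$.
- **Bridges.** If a stick $J$ is born after a stick or half-line $I$, there is a bridge from $u\in I$ to $v\in J$ for each point of a unit Poisson process on $I\times J$. Within a stick $J$, there is a bridge from $u$ to $v$ for each point of a unit Poisson process on $\{(u,v)\in J^2:u<v\}$.
- **Cuts.** From its birth on, each stick or half-line receives cuts at rate one per unit of length and time.

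Given the sticks, all these Poisson processes are independent.

For $s>s_0$, keep only what is present at time $s$. A particle starts at the origin of the $j$-th half-line and moves to the right, taking every bridge whose entrance it meets. It stops at the first cut, or at the right end of a stick. Call its final position $z(j,s)$.

**Theorem 5.1 (Scaling limit).** *Fix $0<s_1<\dots<s_m$. On the set of pairs $(j,s_i)$, $j\le k$, let $E_n$ be the partition according to the value of $r_n$. Let $E^{s_0}$ be the partition according to the value of $z$. Then $E^{s_0}$ converges in law as $s_0\downarrow0$, and $E_n$ converges in law to the same limit as $n\to\infty$.*

*Proof.* Fix $s_0<s_1$, and put $\varepsilon=\sqrt{s_0}$, $p=s_0\sqrt n$ and $h=\lfloor\varepsilon\sqrt n\rfloor$. By Proposition 3.2 we may build the process from $\Phi_p$ and independent loops.

**Step 1: The initial paths.** A prescribed set of $b$ arrows, with distinct starting points and no cycle, belongs to $\Phi_p$ with probability $(n+p)^{-b}$. To see this, contract these arrows. There remain $n-b$ blocks, and the rate of jumping to a block is its size. The corresponding generator has eigenvalue $0$ once and $-n$ otherwise. By (W4), the total weight of the forests containing the arrows is $p(n+p)^{n-b-1}$, while $Z_p=p(n+p)^{n-1}$.

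Hence the paths from $1,\dots,k$ make at least $h$ steps, and these initial portions are disjoint, with probability
$$
\prod_{i=0}^{kh-1}\frac{n-k-i}{n+p}\ \longrightarrow\ e^{-k\varepsilon s_0-k^2\varepsilon^2/2}. \tag{5.1}
$$
We work on this event. After division of lengths by $\sqrt n$, the initial portions correspond to the segments $[0,\varepsilon]$ of the half-lines.

**Step 2: The loops.** The loops with $b\ge1$ steps have total weight $n^b/(n+q)^{b+1}$, and their sites $x_0,\dots,x_{b-1}$ are independent and uniform. Put $q=s\sqrt n$ and $b=T\sqrt n$. On $s_0<s\le s_m$ the intensity converges to $e^{-sT}ds\,dT$, and the total mass converges to $\log(s_m/s_0)$. So the rescaled marks and lengths converge to those of the sticks.

Condition on these marks and lengths. List the sites of the initial portions, then those of the loops in increasing order of marks. The list has length $O(\sqrt n)$. Call a pair of positions *eligible* if the later one belongs to a loop.

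Fix $r$ disjoint eligible pairs. The probability that they are the only pairs of positions carrying equal sites is
$$
n^{-r}\prod_i\Big(1-\frac{i+O(1)}n\Big)=(1+o(1))\,n^{-r}e^{-\mathcal A}.
$$
Here $i$ runs over the positions in loops that are not repetitions, and $\mathcal A$ is the limit of the number of eligible pairs divided by $n$. These are the probabilities of a unit Poisson process, as in the birthday problem [CP]. So the coincidences converge to the bridges, and with probability tending to one no site is listed three times.

Trivial loops fall independently on each site at rate $dq/(n+q)=(1+o(1))\,ds/\sqrt n$. Those that fall on a listed site after the birth of its path or loop converge to the cuts. With probability tending to one, no repeated site is hit by a trivial loop or is the base of a loop.

**Step 3: Following the arrows.** By Definition 1.2, a path of $\Phi_{s\sqrt n}$ that is running along an initial portion or a loop continues along it until one of three things happens.

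1. It meets a site that occurs again later, in the same loop or in a later loop already fallen. It then continues from that later occurrence.
2. It meets a site since covered by a trivial loop. It stops there.
3. It reaches the base, at the end of the loop. It stops there.

This is the rule followed by the particles. The resulting partition depends only on the relative order of finitely many coordinates, which are almost surely distinct in the limit. So the two constructions agree in the limit, provided that no particle reaches position $\varepsilon$ on its half-line.

A particle that does so at one of the times $s_i$ has met no bridge to a stick born by time $s_1$. This has probability
$$
\exp\Big(-\int_{s_0}^{s_1}\!\!\int_0^\infty(1-e^{-\varepsilon T})e^{-sT}\,dT\,ds\Big)=\frac{s_0(s_1+\varepsilon)}{s_1(s_0+\varepsilon)} .
$$
Together with (5.1), this gives
$$
\limsup_{n\to\infty}d_{\rm TV}(E_n,E^{s_0})\le k\varepsilon s_0+\frac{k^2\varepsilon^2}2+\frac{k\,s_0(s_1+\varepsilon)}{s_1(s_0+\varepsilon)} .
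$$
The right side tends to zero with $s_0$. By the triangle inequality, both families of laws are Cauchy and have the same limit. $\square$

**Remark.** Le Jan [LJ2] studies the part of the forest spanned by marked vertices, and a limiting dynamics in which trees are only cut as the parameter grows. The dynamics above also merges: a new stick gathers pieces of several blocks into one.

The representation suggests two further questions.

1. Does the limit of Theorem 5.1 also hold on the tori $(\mathbb Z/N\mathbb Z)^d$ for $d\ge5$?
2. In two dimensions, does the coupled process converge to an overwriting dynamics driven by the Brownian loop soup?
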